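\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Mm}{\mathcal M}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\mathbin{\triangledown}}
\newcommand{\ul}{\underline}
\newcommand{\can}{\mathrm{can}}
\newcommand{\co}{\mathrm{co}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Comodules with a surjective canonical map]
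{Structure theorems for comodules with a surjective canonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm and Vercruysse proved that, over a coseparable coring, surjectivity of
the canonical map implies a strong structure theorem, provided that the
comodule is firmly projective over a firm left ideal of its endomorphism
ring. We remove these hypotheses on the comodule: the firm ring can be
constructed, and firm projectivity follows. We then determine exactly the
corings for which the resulting theorem holds for all left and all right
comodules. They are the corings whose balanced forms are non-degenerate in a
suitable sense. No flatness is assumed. As an application, Schneider's
structure theorem for relative Hopf modules holds for every Hopf algebra with
bijective antipode over any commutative ring. Over a field, we show that it
fails for every Hopf algebra whose antipode is not bijective.
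\end{abstract}

\maketitle

\section*{Introduction}

A right comodule $\Sigma$ of an $A$-coring $\Cc$, with endomorphism ring $T$,
has a canonical map $\can:\Sigma^*\ot_T\Sigma\to\Cc$. Its surjectivity is
usually easy to check. It is much harder to prove that it is bijective, that
$\Hom^\Cc(\Sigma,-)$ is fully faithful (a \emph{weak structure theorem}), or
that $\Sigma$ induces an equivalence between modules and comodules (a
\emph{strong structure theorem}). Results which derive these properties from
surjectivity go back to Kreimer and Takeuchi \cite{KT} and Schneider
\cite{Sch}; see also \cite{BDR}, \cite{SS}, \cite{Wis}, \cite{CDV},
\cite{ABM}. As a rule they involve some flatness, projectivity or splitting
assumption over the base ring.

An exception is the following theorem of B\"ohm and Vercruysse
\cite[Theorem 2.18]{BV}. Assume that
\begin{enumerate}[(a)]
\item $\Cc$ is coseparable;
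\item a firm ring $R$ is given, which is a left ideal in $T$;
\item $\Sigma$ is $R$-firmly projective as a right $A$-module.
\end{enumerate}
If $\can$ is surjective, then it is bijective and
$-\ot_R\Sigma:\Mm_R\to\Mm^\Cc$ is an equivalence.

In this paper we remove (b) and (c), and replace (a) by a necessary and
sufficient condition. The condition is a \emph{non-degeneracy} of the family
of all balanced forms $\Cc\ot_k\Cc\to A$ (Definition \ref{def:nd}). It holds
on both sides for coseparable corings and for Frobenius corings. For
coalgebras over a field it is the quasi-co-Frobenius property. Our main
results are the following two.
\begin{itemize}
\item If $\Cc$ is right non-degenerate and $\Sigma$ is \emph{any} right
comodule with surjective canonical map, then $\can$ is bijective and the weak
and strong structure theorems hold, the latter over an explicit firm ring for
which (b) and (c) are automatic (Theorem \ref{thm:main}). The theorem also
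describes all firm rings, acting firmly on $\Sigma$, that give an equivalence.
\item Surjectivity of the canonical map implies a strong structure theorem
for all left and all right $\Cc$-comodules \emph{if and only if} $\Cc$ is
left and right non-degenerate (Theorem \ref{thm:converse}).
\end{itemize}
For right comodules alone, right non-degeneracy is not necessary (Example
\ref{ex:oneside}). In that case the exact criterion is a categorical one
(Proposition \ref{prop:oneside}), and Theorem \ref{thm:converse} identifies
the difference between the two conditions.

We use the Morita context attached to a comodule in \cite{CDV} and
\cite{BVcleft}, and the annihilation argument behind the Kato--Ohtake Theorem
\cite{KO}, cf.\ \cite[Lemma 1.10]{BV}. The additional idea is to test the
connecting maps on kernels of colinear maps, which need not be comodules when
$\Cc$ is not flat. Some special cases are known. If $\Cc$ is flat as a left
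$A$-module and generates $\Mm^\Cc$, the weak structure theorem follows from
the Gabriel--Popescu Theorem, cf.\ \cite{Wis}. Example \ref{ex:stable} shows
that this fails without flatness. For locally projective corings, the
equivalence in Theorem \ref{thm:pair}\,(iii) corresponds to
\cite[Theorem 2.14]{BV}. In the same setting Vercruysse \cite{VerQF}
characterized the locally quasi-Frobenius corings of \cite{IV} by Galois
properties of $\Sigma=\Cc$. This is the closest predecessor of Theorem
\ref{thm:converse}.

Section \ref{sec:Morita} treats a single comodule of an arbitrary coring.
Section \ref{sec:nd} contains the main theorems and two counterexamples. In
Section \ref{sec:Hopf} we turn to entwining structures, and obtain
Schneider's structure theorem for any Hopf algebra $H$ with bijective
antipode over a commutative ring. The earlier versions known to us
(\cite{Sch}, \cite{MSTW}, \cite{SS}, \cite{ABM}) require flatness or
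projectivity of $H$, or a linear splitting of the lifted canonical map.
Finally we prove that, over a field, bijectivity of the antipode is necessary
(Theorem \ref{thm:antipode}).

\medskip
\noindent{\bf Notations and conventions.}
Rings are associative algebras over a commutative ring $k$, and $\ot$ means
$\ot_k$. Base rings of corings have a unit, other rings need not. The
identity map of $X$ is also written $X$. For an $A$-coring
$(\Cc,\Delta,\varepsilon)$ and a right comodule $(M,\rho)$ we write
$\Delta(c)=c^{(1)}\ot_Ac^{(2)}$ and $\rho(m)=m^{[0]}\ot_Am^{[1]}$. The ring
${}^*\Cc={}_A\Hom(\Cc,A)$ acts on $M$ by $mf=m^{[0]}f(m^{[1]})$, and colinear
maps respect this action. We put $M^*=\Hom_A(M,A)$. Colimits in the category
$\Mm^\Cc$ of right comodules are computed in $\Mm_A$. \emph{Kernels and
images always mean those of the underlying module maps.} We say that $\Sigma$
\emph{generates} $M$ if $M$ is the sum of the images of the morphisms
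$\Sigma\to M$. Our general reference for corings is \cite{BW}.

\section{Morita theory for an arbitrary comodule}\label{sec:Morita}

\subsection{Firm rings}

A right module $N$ over a ring $R$ is \emph{firm} if the multiplication
$N\ot_RR\to N$ is bijective, and similarly for left modules. Firm right
modules form a category $\Mm_R$, closed under colimits of modules. The ring
$R$ is \emph{firm} if $R\in\Mm_R$. In that case $N\ot_RR$ is firm for every
right $R$-module $N$. If $W$ is a ring with $WW=W$, then $W\ot_WW$ is a firm
ring with product $(v\ot_Wv')(w\ot_Ww')=vv'\ot_Www'$, see
\cite[Theorem 1.1]{BV}.

\begin{lemma}\label{lem:firm}
Let $R$ be a firm ring.
\begin{enumerate}[(i)]
\item If $R$ annihilates the kernel and the cokernel of a map
$\varphi:N\to N'$ of right $R$-modules, then $\varphi\ot_RR$ is bijective.
\item Every epimorphism in $\Mm_R$ is the cokernel of a morphism in $\Mm_R$.
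\end{enumerate}
\end{lemma}

\begin{proof}
\ul{(i)}. Given $n'\in N'$ and $r,r'\in R$, choose $n$ with $\varphi(n)=n'r$.
The element $nr'$ does not depend on this choice. We obtain an $R$-linear map
$s:N'\ot_RR\ot_RR\to N$ such that $\varphi\circ s$ and
$s\circ(\varphi\ot_RR\ot_RR)$ are the multiplication maps. Both become
bijective after applying $-\ot_RR$. Hence $s\ot_RR$ is bijective, and so is
$\varphi\ot_RR$.

\ul{(ii)}. The cokernel of an epimorphism $\varphi:N\to N'$ is firm, hence
zero. By right exactness of $-\ot_RR$, the map $\varphi$ is the cokernel of
$(\Ker\varphi)\ot_RR\to N$.
\end{proof}

Let $\iota:R\to T$ be a ring map from a firm ring to a unital ring. As in
\cite{GTV} and \cite{BV}, we call $R$ a \emph{left ideal} in $T$ if the right
regular module $R$ is a $T$-$R$ bimodule with $\iota(t\cdot r)=t\iota(r)$ and
$\iota(r)\cdot r'=rr'$. Equivalently, the map
\begin{equation}\label{eq:ideal}
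R\to T\ot_RR,\qquad r\mapsto1\ot_Rr
\end{equation}
is bijective, its inverse being the action of $T$. The map $\iota$ need not
be injective.

An $R$-$A$ bimodule $\Sigma$, firm over $R$, is \emph{$R$-firmly projective}
if
\[
\Hom_A(\Sigma,-)\ot_RR\simeq-\ot_A\Sigma^*\ot_RR .
\]
Equivalently, the $R$-action is induced by a ring map
$R\to\Sigma\ot_A\Sigma^*$; see \cite{Ver} or \cite[Theorem 1.20]{BV}.

\subsection{The Morita context of a comodule}

Let $\Cc$ be any $A$-coring, $\Sigma$ a right comodule and
$T=\End^\Cc(\Sigma)$. The functor $-\ot_T\Sigma:\Mm_T\to\Mm^\Cc$ is left
adjoint to $\Hom^\Cc(\Sigma,-)$, with unit and counit
\[
\nu_N(n)(x)=n\ot_Tx,\qquad \zeta_M(f\ot_Tx)=f(x).
\]
There is a natural isomorphism
$\Hom^\Cc(\Sigma,X\ot_A\Cc)\cong\Hom_A(\Sigma,X)$ for $X\in\Mm_A$. It
identifies $\zeta_\Cc$ with
\[
\can:\Sigma^*\ot_T\Sigma\to\Cc,\qquad \xi\ot_Tx\mapsto\xi(x^{[0]})x^{[1]}.
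\]
Thus \emph{$\can$ is surjective if and only if $\Sigma$ generates $\Cc$}.

The Morita context of \cite{BVcleft} connects $T$ and ${}^*\Cc$ by means of
$\Sigma$ and
\[
Q(\Sigma)=\{q\in\Hom_A(\Sigma,{}^*\Cc)\mid
q(x^{[0]})(c)x^{[1]}=c^{(1)}q(x)(c^{(2)})\text{ for all }x,c\},
\]
where $A$ acts on ${}^*\Cc$ by $(fa)(c)=f(c)a$. For an element $m$ of any
right comodule $M$ and $q\in Q(\Sigma)$, define
\[
m\wt q:\Sigma\to M,\qquad x\mapsto m\,q(x).
\]
The ranges of the two connecting maps are the additive groups
$B(\Sigma)\subseteq{}^*\Cc$, generated by all $q(x)$, and $W(\Sigma)$,
generated by all $x\wt q$ with $x\in\Sigma$. We write $Q$, $B$ and $W$ when
$\Sigma$ is understood.

\begin{lemma}\label{lem:context}
The following assertions hold.
\begin{enumerate}[(i)]
\item For $q\in Q$, the maps $m\mapsto m\wt q$ are additive maps
$M\to\Hom^\Cc(\Sigma,M)$, natural in $M\in\Mm^\Cc$. Every natural family of
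additive maps $M\to\Hom^\Cc(\Sigma,M)$ has this form.
\item $W$ is a two-sided ideal in $T$, and $W\Sigma=\Sigma B$.
\item If $\Sigma$ generates a comodule $\Lambda$, then
$B(\Lambda)\subseteq B(\Sigma)$.
\item $B$ annihilates the kernel and the cokernel of every $\zeta_M$.
\item $W$ annihilates the kernel and the cokernel of every $\nu_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ul{(i)}. The map $m\wt q$ is colinear, since
\[
\rho(m\,q(x))=m^{[0]}\ot_Am^{[1]}q(x)(m^{[2]})
=m\,q(x^{[0]})\ot_Ax^{[1]}.
\]
Naturality is the identity $f\circ(m\wt q)=f(m)\wt q$, which holds because
colinear maps are ${}^*\Cc$-linear. Conversely, given a natural family
$\theta$, put $q(x)(c)=\varepsilon(\theta_\Cc(c)(x))$. This is right
$A$-linear in $x$. It is left $A$-linear in $c$, by naturality with respect
to $c\mapsto ac$. Naturality with respect to $\rho:M\to M\ot_A\Cc$ and to the
maps $c\mapsto m\ot_Ac$ gives
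\[
\rho(\theta_M(m)(x))=m^{[0]}\ot_A\theta_\Cc(m^{[1]})(x).
\]
Applying $M\ot_A\varepsilon$ we get $\theta_M(m)(x)=m\,q(x)$. In particular
$\theta_\Cc(c)(x)=c^{(1)}q(x)(c^{(2)})$. Colinearity of $\theta_\Cc(c)$ gives
also $\theta_\Cc(c)(x)=q(x^{[0]})(c)x^{[1]}$, so $q\in Q$.

\ul{(ii) and (iii)}. If $f:\Sigma\to\Lambda$ is colinear and
$q\in Q(\Lambda)$, then $q\circ f\in Q(\Sigma)$. This proves (iii). For
$t\in T$ we have $t\circ(x\wt q)=t(x)\wt q$ and
$(x\wt q)\circ t=x\wt(q\circ t)$, so $W$ is an ideal. The equality
$W\Sigma=\Sigma B$ holds by the definition of $\wt$.

\ul{(iv)}. We have $m\,q(x)=\zeta_M((m\wt q)\ot_Tx)$. For
$z=\sum_if_i\ot_Tx_i$ and $y\in\Sigma$,
\[
z\,q(y)=\sum_if_i\ot_T(x_i\wt q)(y)
=\sum_if_i\circ(x_i\wt q)\ot_Ty=(\zeta_M(z)\wt q)\ot_Ty .
\]

\ul{(v)}. For $q\in Q$ define $p_q:N\ot_T\Sigma\to N$ by
$p_q(n\ot_Tx)=n(x\wt q)$. If $\nu_N(n)=0$, then
$n(x\wt q)=p_q(\nu_N(n)(x))=0$. Moreover $\nu_N(p_q(z))=z\wt q$ for all $z$.
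Hence, for any colinear $f:\Sigma\to N\ot_T\Sigma$, the map
$f\circ(x\wt q)=f(x)\wt q$ lies in the image of $\nu_N$.
\end{proof}

\subsection{Stable submodules and structure theorems}

We call an $A$-submodule $K$ of a right comodule $M$ \emph{stable} if
$\rho(K)$ lies in the image of $K\ot_A\Cc\to M\ot_A\Cc$. By right exactness
of the tensor product, this means that the coaction descends to $M/K$. So the
stable submodules are precisely the kernels of colinear surjections. They are
${}^*\Cc$-submodules. Sums of stable submodules, and their images under
colinear maps, are stable. If $\Cc$ is flat as a left $A$-module, they are
just the subcomodules.

\begin{lemma}\label{lem:nd}
Let $E$ be an injective cogenerator of $\Mm_A$. For a right comodule $\Sigma$
the following statements are equivalent.
\begin{enumerate}[(i)]
\item $KB=K$ for every stable submodule $K$ of every right comodule;
\item $KB\neq0$ for every non-zero stable submodule $K$ of every right
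comodule;
\item $KB\neq0$ for every non-zero stable submodule $K$ of $E\ot_A\Cc$.
\end{enumerate}
If they hold, we call $\Sigma$ \emph{non-degenerate}.
\end{lemma}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial.

\ul{(iii)$\Rightarrow$(ii)}. Let $0\neq K\subseteq M$ be stable. Choose an
$A$-linear $\varphi:M\to E$ with $\varphi(K)\neq0$. The map
$f=(\varphi\ot_A\Cc)\circ\rho$ is colinear and
$(E\ot_A\varepsilon)\circ f=\varphi$. Hence $f(K)$ is stable and non-zero,
and $f(KB)=f(K)B\neq0$.

\ul{(ii)$\Rightarrow$(i)}. If $K\subseteq M$ is stable, then so is
$KB\subseteq K$, being the sum of the images of the maps $m\wt q$ with
$m\in K$. Thus $K/KB$ is a stable submodule of the comodule $M/KB$. It is
annihilated by $B$, hence zero.
\end{proof}

A ring map $\iota:R\to T$, with $R$ firm, gives an adjunction
\cite[Section 2.1]{BV}
\[
F_R=-\ot_R\Sigma:\Mm_R\to\Mm^\Cc,\qquad
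G_R=\Hom^\Cc(\Sigma,-)\ot_RR:\Mm^\Cc\to\Mm_R .
\]
Its unit sends $nr$ to $(n\ot_R-)\ot_Rr$, and its counit sends
$f\ot_Rr\ot_Rx$ to $f(rx)$.

\begin{theorem}\label{thm:pair}
Let $\Sigma$ be a non-degenerate right comodule of an $A$-coring $\Cc$.
\begin{enumerate}[(i)]
\item The functor $\Hom^\Cc(\Sigma,-):\Mm^\Cc\to\Mm_T$ is fully faithful.
\item Let $R$ be a firm ring and $\iota:R\to T$ a ring map making $\Sigma$ a
firm left $R$-module. Then $F_R$ is an equivalence if and only if $R$ is a
left ideal in $T$ and $\iota(R)\subseteq W$.
\item The ideal $W$ is idempotent. The firm ring $R=W\ot_WW$ is a left ideal
in $T$, the right $A$-module $\Sigma$ is $R$-firmly projective, and $F_R$ is
an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Note first that $W\Sigma=\Sigma B=\Sigma$.

\ul{(i)}. Since $MB=M$, the map $\zeta_M$ is surjective by Lemma
\ref{lem:context}\,(iv). Its kernel is therefore stable. By the same lemma
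the kernel is annihilated by $B$, so it is zero.

\ul{(ii)}. If $R$ is a left ideal in $T$, then
\begin{equation}\label{eq:tensor}
N\ot_R\Sigma\cong N\ot_T\Sigma\qquad\text{for all }N\in\Mm_T .
\end{equation}
Indeed, $\Sigma=R\Sigma$ and
$nt\ot_Rrx=n\iota(t\cdot r)\ot_Rx=n\ot_Rt(rx)$.

Assume that $R$ is a left ideal and $\iota(R)\subseteq W$. By
\eqref{eq:tensor} and firmness of $\Sigma$, the counit of $(F_R,G_R)$ is
identified with $\zeta$, which is bijective by (i). For $N\in\Mm_R$ put
$N'=N\ot_RT$. The unit at $N$ is the composite
\[
N\cong N\ot_RR\cong N'\ot_RR\xrightarrow{\ \nu_{N'}\ot_RR\ }
\Hom^\Cc(\Sigma,N'\ot_T\Sigma)\ot_RR\cong G_RF_R(N),
\]
where the second isomorphism comes from \eqref{eq:ideal}. It is bijective by
Lemma \ref{lem:context}\,(v) and Lemma \ref{lem:firm}\,(i).

Conversely, let $F_R$ be an equivalence. The unit at $R$ is the map
\eqref{eq:ideal}, so $R$ is a left ideal. By \eqref{eq:tensor}, the firm
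module $N=(T/W)\ot_RR$ satisfies $F_R(N)\cong\Sigma/W\Sigma=0$. Hence $N=0$.
The image of the multiplication $N\to T/W$ contains the classes of all
$\iota(r)$, so $\iota(R)\subseteq W$.

\ul{(iii)}. From $w\circ(x\wt q)=w(x)\wt q$ and $W\Sigma=\Sigma$ we get
$WW=W$. Let $\iota:R\to T$ be the multiplication map, whose image is $W$. The
action of $T$ on the first tensor factor makes $R$ a left ideal.

We show that $\Sigma$ is firm. The map $R\ot_R\Sigma\to\Sigma$ is a colinear
surjection, so its kernel $K$ is stable. Take $z=\sum_ir_i\ot_Rx_i\in K$,
$q\in Q$, $r\in R$ and $y\in\Sigma$. Put $w_i=x_i\wt q$. Then
$\sum_i\iota(r_i)w_i=(\sum_ir_ix_i)\wt q=0$, whence
\[
z\,q(ry)=\sum_ir_i\ot_R(w_i\cdot r)y
=\sum_i(\iota(r_i)w_i)\cdot r\ot_Ry=0 .
\]
As $R\Sigma=\Sigma$, this shows that $KB=0$, so $K=0$.

By (ii), $F_R$ and $G_R$ are now equivalences. Consequently the functor
$\Hom_A(\Sigma,-)\ot_RR\simeq G_R(-\ot_A\Cc)$ preserves colimits. By the
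Eilenberg--Watts argument it is isomorphic to $-\ot_A\Sigma^*\ot_RR$.
\end{proof}

\section{Non-degenerate corings}\label{sec:nd}

\subsection{Balanced forms}

A \emph{balanced form} on an $A$-coring $\Cc$ is an $A$-bimodule map
$\gamma:\Cc\ot\Cc\to A$ such that
\begin{equation}\label{eq:balanced}
c^{(1)}\gamma(c^{(2)}\ot d)=\gamma(c\ot d^{(1)})d^{(2)}
\qquad\text{for all }c,d\in\Cc .
\end{equation}
It is not required to factor through $\Cc\ot_A\Cc$. Balanced forms correspond
to the elements of $Q(\Cc)$ by $q(d)(c)=\gamma(c\ot d)$. They correspond also
to the bicolinear maps $\mu:\Cc\ot\Cc\to\Cc$: here $\mu(c\ot d)=c\,q(d)$ is
the common value in \eqref{eq:balanced}, and $\gamma=\varepsilon\circ\mu$.

\begin{definition}\label{def:nd}
The coring $\Cc$ is \emph{right non-degenerate} if its right regular comodule
is non-degenerate. That is, every non-zero stable submodule of a right
comodule contains an element $m$ such that
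$m^{[0]}\gamma(m^{[1]}\ot d)\neq0$ for some balanced form $\gamma$ and some
$d\in\Cc$. \emph{Left non-degenerate} corings are defined symmetrically.
\end{definition}

By Lemma \ref{lem:nd} it suffices to test the single comodule $E\ot_A\Cc$.

\begin{example}\label{ex:nd}
(i) A coring is coseparable if and only if it has a balanced form $\gamma$
which factors through $\Cc\ot_A\Cc$ and satisfies
$\gamma\circ\Delta=\varepsilon$. Write
$m\cdot d=m^{[0]}\gamma(m^{[1]}\ot_Ad)$. Then $(ma)\cdot d=m\cdot(ad)$ and
$m^{[0]}\cdot m^{[1]}=m$. If $K$ is stable and $m\in K$, then
$\rho(m)=\sum_im_i\ot_Ad_i$ with $m_i\in K$. So
$m=\sum_im_i\cdot d_i\in KB(\Cc)$. By symmetry, coseparable corings are
non-degenerate on both sides.

(ii) A Frobenius coring has a balanced form $\gamma$ and an element $e$ with
$\gamma(c\ot e)=\varepsilon(c)=\gamma(e\ot c)$, see \cite[Section 27]{BW}.
Hence it is non-degenerate on both sides.

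(iii) Let $C$ be a coalgebra over a field, and take $E=k$. The annihilator of
$B(C)$ in $C$ is a subcomodule. It is the common kernel of the maps
$c\mapsto\gamma(c\ot-)$, which are all the right $C^*$-linear maps
$C\to C^*$. Thus $C$ is right non-degenerate if and only if it is torsionless
as a right $C^*$-module, that is, right quasi-co-Frobenius \cite{GTN}.
\end{example}

\subsection{The structure theorem}

\begin{theorem}\label{thm:main}
Let $\Cc$ be a right non-degenerate $A$-coring and $\Sigma$ an arbitrary
right $\Cc$-comodule. Put $T=\End^\Cc(\Sigma)$, $W=W(\Sigma)$ and
$\widetilde W=W\ot_WW$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\can:\Sigma^*\ot_T\Sigma\to\Cc$ is surjective;
\item $\can$ is bijective;
\item $\Hom^\Cc(\Sigma,-):\Mm^\Cc\to\Mm_T$ is fully faithful;
\item $\widetilde W$ is a firm ring and
$-\ot_{\widetilde W}\Sigma:\Mm_{\widetilde W}\to\Mm^\Cc$ is an equivalence.
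\end{enumerate}
If they hold, then $\widetilde W$ is a left ideal in $T$ and $\Sigma$ is
$\widetilde W$-firmly projective.

Moreover, let $R$ be any firm ring and $\iota:R\to T$ a ring map making
$\Sigma$ a firm left $R$-module. Then $-\ot_R\Sigma:\Mm_R\to\Mm^\Cc$ is an
equivalence if and only if $\can$ is surjective, $R$ is a left ideal in $T$
and $\iota(R)\subseteq W$.
\end{theorem}

\begin{proof}
If (i) holds, then $\Sigma$ generates $\Cc$, so $B(\Cc)\subseteq B(\Sigma)$
by Lemma \ref{lem:context}\,(iii). Hence $\Sigma$ is non-degenerate. Theorem
\ref{thm:pair} gives (iii), (iv) and the stated properties of
$\widetilde W$. Next, (iii)$\Rightarrow$(ii) because $\can$ is the counit at
$\Cc$, and (ii)$\Rightarrow$(i) is trivial. Finally, if $-\ot_R\Sigma$ is an
equivalence for some firm ring $R$, then $\Cc\cong N\ot_R\Sigma$ for some
$N$, so $\Sigma$ generates $\Cc$. This proves (iv)$\Rightarrow$(i), and
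reduces the last assertion to Theorem \ref{thm:pair}\,(ii).
\end{proof}

For coseparable corings the ideal $W$ has a simple description.

\begin{corollary}\label{cor:cosep}
Theorem \ref{thm:main} holds for every right comodule $\Sigma$ of a
coseparable coring. In this case $W$ consists of all colinear endomorphisms
of the form $y\mapsto\sum_{i=1}^nx_i\xi_i(y)$, with $x_i\in\Sigma$ and
$\xi_i\in\Sigma^*$.
\end{corollary}

\begin{proof}
The first assertion follows from Example \ref{ex:nd}\,(i). The map
$(x\wt q)(y)=x^{[0]}q(y)(x^{[1]})$ has the stated form. Conversely, let
$t=\sum_ix_i\xi_i(-)$ be colinear. Let $q\in Q(\Cc)$ correspond to the form
in Example \ref{ex:nd}\,(i), and define colinear maps $f_i:\Sigma\to\Cc$ by
$f_i(y)=\xi_i(y^{[0]})y^{[1]}$. Then
$t(y)=t(y^{[0]})\cdot y^{[1]}=\sum_ix_i\cdot f_i(y)$. That is,
$t=\sum_ix_i\wt(q\circ f_i)\in W$.
\end{proof}

If $\Sigma$ is $R$-firmly projective, then $R$ acts by endomorphisms of this
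form. So $\iota(R)\subseteq W$, and we recover \cite[Theorem 2.18]{BV}.

\subsection{The converse}

Say that $\Cc$ has the \emph{right structure property} if, for every right
comodule $\Sigma$ with surjective canonical map, there are a firm ring $R$
and a ring map $R\to\End^\Cc(\Sigma)$ such that
$-\ot_R\Sigma:\Mm_R\to\Mm^\Cc$ is an equivalence. No further condition is
imposed on $R$. The \emph{left structure property} is defined symmetrically.

\begin{proposition}\label{prop:oneside}
For an $A$-coring $\Cc$ the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\Cc$ has the right structure property;
\item there are a firm ring $R$ and a ring map $R\to\End^\Cc(\Cc)$ such that
$-\ot_R\Cc:\Mm_R\to\Mm^\Cc$ is an equivalence;
\item $\Cc$ is a generator of $\Mm^\Cc$, and $\Mm^\Cc$ is $k$-linearly
equivalent to the category of firm modules over a firm ring.
\end{enumerate}
\end{proposition}

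\begin{proof}
For (i)$\Rightarrow$(ii), take $\Sigma=\Cc$. For (ii)$\Rightarrow$(iii), note
that $\Cc$ generates every $N\ot_R\Cc$.

\ul{(iii)$\Rightarrow$(i)}. A firm ring $\Dd$ is a coring over its
unitalization $\Dd\oplus k$, with coproduct inverse to the multiplication,
and its comodules are its firm modules \cite[Theorem 1.6]{BV}. This coring is
coseparable, since its coproduct is bijective. Thus we have an equivalence
$\Phi:\Mm^\Cc\to\Mm^\Dd$ with $\Dd$ coseparable. If $\Sigma$ generates $\Cc$,
then $\Sigma$ is a generator, and so is $\Phi\Sigma$. In particular
$\Phi\Sigma$ generates $\Dd$. Corollary \ref{cor:cosep} yields a firm ring
$R$ and a ring map $R\to\End^\Dd(\Phi\Sigma)\cong\End^\Cc(\Sigma)$ such that
\[
\Hom^\Cc(\Sigma,-)\ot_RR\simeq\Hom^\Dd(\Phi\Sigma,\Phi(-))\ot_RR
\]
is an equivalence. Hence so is its left adjoint $-\ot_R\Sigma$.
\end{proof}

\begin{theorem}\label{thm:converse}
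Let $\Cc$ be an arbitrary $A$-coring.
\begin{enumerate}[(i)]
\item $\Cc$ is right non-degenerate if and only if it has the right structure
property and
\begin{equation}\label{eq:span}
\text{$\Cc$ is the sum of the images of the bicolinear maps
$\Cc\ot\Cc\to\Cc$.}
\end{equation}
\item $\Cc$ has the left and the right structure property if and only if it
is left and right non-degenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
\ul{(i)}. Put $B=B(\Cc)$. Condition \eqref{eq:span} says that $\Cc B=\Cc$. So
both conditions are necessary, by Lemma \ref{lem:nd} and Theorem
\ref{thm:main}. Assume conversely that they hold, and let $K\subseteq M$ be
stable. By Proposition \ref{prop:oneside} and Lemma \ref{lem:firm}\,(ii), the
epimorphism $M\to M/K$ is the cokernel of a colinear map $M'\to M$. Since
cokernels are computed in $\Mm_A$, the image of this map is $K$. As $\Cc$
generates $M'$, it follows that $K$ is a sum of images of colinear maps
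$f:\Cc\to M$. For each of them $f(\Cc)=f(\Cc B)\subseteq KB$. Hence $K=KB$.

\ul{(ii)}. Condition \eqref{eq:span} is left-right symmetric. By (i) and its
left version, it suffices to deduce \eqref{eq:span} from the two structure
properties.

Choose $R$ as in Proposition \ref{prop:oneside}\,(ii). Then
$G=\Hom^\Cc(\Cc,-)\ot_RR$ is an equivalence, so it preserves colimits. Put
$P=G(\Cc)$. This is a left $A$-module, by means of the colinear maps
$c\mapsto ac$. For $X\in\Mm_A$ the natural map
\[
\alpha_X:X\ot_AP\to G(X\ot_A\Cc),\qquad x\ot_Ap\mapsto G(x\ot_A-)(p)
\]
is bijective, because it is so for $X=A$ and both sides preserve colimits.
Define a left $A$-linear map
\[
\lambda=\alpha_\Cc^{-1}\circ G(\Delta):P\to\Cc\ot_AP,\qquad
p\mapsto p^{[-1]}\ot_Ap^{[0]} .
\]
It satisfies
$\alpha_{X\ot_A\Cc}\circ(X\ot_A\lambda)=G(X\ot_A\Delta)\circ\alpha_X$. Hence,
applying $G$ to the identities
$(\Delta\ot_A\Cc)\circ\Delta=(\Cc\ot_A\Delta)\circ\Delta$ and
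$(\varepsilon\ot_A\Cc)\circ\Delta=\Cc$, we see that $(P,\lambda)$ is a left
$\Cc$-comodule.

The counit $\beta:P\ot_R\Cc\to\Cc$ of the adjunction is a right colinear
bijection. Naturality of the counit with respect to the maps $c\mapsto ac$
shows that $\beta$ is left $A$-linear. Naturality with respect to $\Delta$
and to the maps $c\mapsto c'\ot_Ac$ gives
\[
\Delta(\beta(p\ot_Rd))=p^{[-1]}\ot_A\beta(p^{[0]}\ot_Rd).
\]
Thus $\beta$ is bicolinear. Every left colinear map $\varphi:\Cc\to P$
therefore yields a bicolinear map
$c\ot d\mapsto\beta(\varphi(c)\ot_Rd)$. By the left version of Proposition
\ref{prop:oneside}, $\Cc$ generates the left comodule $P$. Since $\beta$ is
surjective, \eqref{eq:span} follows.
\end{proof}

\subsection{Two counterexamples}

The first example shows that \eqref{eq:span} cannot be omitted from Theorem
\ref{thm:converse}\,(i).

\begin{example}\label{ex:oneside}
Let $R$ be the endomorphism ring of an infinite dimensional right vector
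space. It is von Neumann regular and right self-injective, but not left
self-injective \cite[(3.74B)]{Lam}. Let $A$ be its maximal left ring of
quotients. As $R$ is non-singular, $A$ is injective as a left $R$-module
\cite[\S13]{Lam}. Put $\Cc=A\ot_RA$, the Sweedler coring. By regularity, $A$
is faithfully flat over $R$. So $-\ot_RA:\Mm_R\to\Mm^\Cc$ is an equivalence
by faithfully flat descent, and $\End^\Cc(A)\cong R$. The right $R$-module
$R$ is a direct summand of $A$. Hence the comodule $A$ is a direct summand of
$\Cc$, and $\Cc$ is a generator. By Proposition \ref{prop:oneside}, $\Cc$ has
the right structure property.

If $\Cc$ were right non-degenerate, the last part of Theorem \ref{thm:main}
would give $1=\sum_{i=1}^nx_i\wt q_i$ with $x_i\in A$ and $q_i\in Q(A)$. The
maps $x\mapsto x\wt q_i$ from $A$ to $R$ are left $R$-linear. So $R$ would be
a direct summand of the injective left module $A^n$, a contradiction.
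\end{example}

The second example shows that stable submodules cannot be replaced by
comodules in Definition \ref{def:nd}. It also shows that, without flatness,
the weak structure theorem can fail even when $\Cc$ and $\Sigma$ are
generators and $\can$ is bijective.

\begin{example}\label{ex:stable}
Let $k$ be a field, $A=k[u]$ and $R=k[\tau]/(\tau^3)$. Let $\Sigma'$ and
$\Sigma''$ be free $A$-modules with bases $e_1,\dots,e_4$ and $e_5,e_6,e_7$.
Make $\Sigma=\Sigma'\oplus\Sigma''$ an $R$-$A$ bimodule by
\begin{gather*}
\tau e_1=e_2,\qquad \tau e_2=e_4u,\qquad \tau e_3=e_4,\qquad \tau e_4=0,\\
\tau e_5=e_6,\qquad \tau e_6=e_7u,\qquad \tau e_7=0 .
\end{gather*}
Let $\Cc=\Sigma^*\ot_R\Sigma$ be the comatrix coring. It coacts on $\Sigma$
by $x\mapsto\sum_je_j\ot_Ae_j^*\ot_Rx$.

Since $\tau^2$ acts non-trivially and $R$ is self-injective, $R$ is a direct
summand of the $R$-modules $\Sigma$ and $\Sigma^*$. In particular the
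comodule $\Sigma$ is a direct summand of $\Cc$, and $B(\Sigma)=B(\Cc)=:B$ by
Lemma \ref{lem:context}\,(iii). Choose an $R$-linear $p:\Sigma\to R$ and
$x_0\in\Sigma$ with $p(x_0)=1$. The formula $q(y)(\xi\ot_Rx)=\xi(p(x)y)$
defines $q\in Q(\Sigma)$, and $x\wt q$ is multiplication by $p(x)$. Therefore
\begin{equation}\label{eq:lift}
f=f\circ(x_0\wt q)=f(x_0)\wt q\qquad
\text{for every colinear }f:\Sigma\to M .
\end{equation}
It follows that $W=T=R$, so that $\can$ is the identity map. It follows also
that $G=\Hom^\Cc(\Sigma,-)$ preserves surjections.

\emph{No non-zero comodule is annihilated by $B$.} Call an $A$-linear map
regular if its kernel and image are direct summands. A direct summand of a
regular map is regular. We claim that an injective $R$-linear map $g$ splits
if $g\ot_R\Sigma$ is regular. The triangular $2\times2$ matrix algebra over
$R$ has finite representation type \cite{AR}, so $g$ is a direct sum of
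indecomposable maps between finite dimensional modules \cite{RT}. Put
$R_i=R/\tau^iR$. Of the ten indecomposable injective maps \cite{RS}, the
non-split ones are
\[
g_1=\tau:R_1\to R_2,\quad g_2=\tau^2:R_1\to R_3,\quad g_3=\tau:R_2\to R_3,
\]
and $g_4=(\tau,1):R_2\to R_3\oplus R_1$. None of these becomes regular:
\begin{itemize}
\item $g_1\ot_R\Sigma'$ has kernel $e_3uA$ in
$\Sigma'/\tau\Sigma'=e_1A\oplus e_3A$;
\item $g_2\ot_R\Sigma'$ has image $e_4uA$ in $\Sigma'$;
\item $g_3\ot_R\Sigma''$ has image $e_6A\oplus e_7uA$ in $\Sigma''$;
\item $g_4\ot_R\Sigma'$ has a free target, while its cokernel
$\Sigma'/\tau^2\Sigma'$ has torsion.
\end{itemize}
This proves the claim. Now let $MB=0$. Then $G(M)=0$ by \eqref{eq:lift}. But
$G(M)$ is the kernel of the $R$-linear map
$g:M\ot_A\Sigma^*\to M\ot_A\Cc\ot_A\Sigma^*$,
\[
g(m\ot_A\xi)=\rho(m)\ot_A\xi-\sum_jm\ot_A(\xi\ot_Re_j)\ot_Ae_j^* .
\]
The map $d=g\ot_R\Sigma=\rho\ot_A\Cc-M\ot_A\Delta$ has kernel $\rho(M)$. It
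is regular, because $d\circ(M\ot_A\Cc\ot_A\varepsilon)\circ d=-d$. By the
claim $g$ is split injective, so $d$ is injective and $M=0$. Applying this to
$M/MB$ we get $M=MB$ for all comodules $M$. Hence $\Sigma$ and $\Cc$ are
generators.

\emph{The functor $G$ is not fully faithful.} The image $M$ of
$g_1\ot_R\Sigma:\Sigma/\tau\Sigma\to\Sigma/\tau^2\Sigma$ is spanned by the
classes of $e_2,e_4,e_6$. It is stable and an $A$-module direct summand,
hence a comodule. The colinear surjection $h:\Sigma/\tau\Sigma\to M$ is not
injective. Yet $G(h)$ is surjective, and it is injective because
$G(g_1\ot_R\Sigma)\cong g_1$ by Lemma \ref{lem:context}\,(v). So $G$ does not
reflect isomorphisms.
\end{example}

\section{Applications to relative Hopf modules}\label{sec:Hopf}

\subsection{Entwining structures}

Let $L\to A$ be a map of unital rings, $\Dd$ an $L$-coring and
$\psi:\Dd\ot_LA\to A\ot_L\Dd$ an entwining map, see e.g.\ \cite{ABM}. Then
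$\Cc=A\ot_L\Dd$ is an $A$-coring, with right action
$(a\ot_Ld)a'=a\psi(d\ot_La')$. Its comodules are the entwined modules. They
are $\Dd$-comodules through $M\ot_A\Cc\cong M\ot_L\Dd$. A grouplike element
$e\in\Dd$ makes $A$ a $\Cc$-comodule with $\rho(1)=1\ot_Le$.

If $\psi$ is bijective, then every $\Dd$-colinear map $f:\Dd\to M$ to an
entwined module extends to a unique $A$-linear map $\tilde f:\Cc\to M$ with
$\tilde f(1\ot_Ld)=f(d)$. It is $\Cc$-colinear, as one checks on the
generators $1\ot_Ld$. This observation goes back to Doi \cite{Doi}, see
\cite[Lemma 2.1]{SS}. Hypothesis (b) below is the relative separability
condition of \cite{ABM}.

\begin{theorem}\label{thm:entw}
Let $\psi$ be bijective, and assume one of the following.
\begin{enumerate}[(a)]
\item $\Dd$ is right non-degenerate;
\item the coactions $M\to M\ot_L\Dd$ have $\Dd$-colinear retractions $\pi_M$,
natural in $M\in\Mm^\Cc$.
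\end{enumerate}
Then $\Cc=A\ot_L\Dd$ is right non-degenerate, so Theorem \ref{thm:main}
applies to every entwined module. In case {\rm(b)}, if $e\in\Dd$ is grouplike
and the canonical map of the comodule $A$ is surjective, then
$-\ot_TA:\Mm_T\to\Mm^\Cc$ is an equivalence, where $T=\End^\Cc(A)$.
\end{theorem}

\begin{proof}
Let $\theta_M:M\to\Hom^\Dd(\Dd,M)$ be additive and natural in $M\in\Mm^\Cc$.
Extend each $\theta_M(m)$ to $\Cc$ as above. Lemma \ref{lem:context}\,(i)
then gives
\begin{equation}\label{eq:theta}
\theta_M(m)(d)\in mB(\Cc)\qquad\text{for all }m\in M,\ d\in\Dd .
\end{equation}
Let $K$ be a stable submodule of $M\in\Mm^\Cc$. It is also stable for $\Dd$.

In case (a) we have $K=KB(\Dd)$. Taking $\theta_M(m)=m\wt q$ with
$q\in Q(\Dd)$ in \eqref{eq:theta}, we get $K=KB(\Cc)$.

In case (b) take $\theta_M(m)=\pi_M(m\ot_L-)$. For $m\in K$ write
$\rho(m)=\sum_im_i\ot_Ld_i$ with $m_i\in K$. Then
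$m=\sum_i\theta_M(m_i)(d_i)\in KB(\Cc)$.

For the last assertion, consider the natural map $M\to\Hom^\Cc(A,M)$ which
sends $m$ to $a\mapsto\pi_M(m\ot_Le)a$. It has the form $m\mapsto m\wt q$
with $q\in Q(A)$. Since $\pi_A(1\ot_Le)=1$, the map $1\wt q$ is the identity.
Hence $W(A)=T$, and Theorem \ref{thm:main} applies.
\end{proof}

By Example \ref{ex:nd}\,(iii), case (a) contains the theorem of \cite{BDR}
that surjective canonical maps are bijective for co-Frobenius Hopf algebras.
Case (b) leads to Schneider's theorem.

\subsection{Schneider's theorem}

Let $H$ be a Hopf algebra over $k$ with antipode $S$, and $A$ a right
$H$-comodule algebra. The map $\psi(h\ot a)=a^{[0]}\ot ha^{[1]}$ is an
entwining over $L=k$, and $\Mm^\Cc$ is the category $\Mm_A^H$ of relative
Hopf modules. Write $M^\co=\{m\in M\mid\rho(m)=m\ot1\}$. Then
$\Hom^\Cc(A,M)\cong M^\co$ and $T\cong A^\co$. A \emph{total integral} is a
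colinear map $\phi:H\to A$ with $\phi(1)=1$. It exists if and only if $A$ is
a relative injective $H$-comodule \cite{Doi}.

\begin{corollary}\label{cor:Schneider}
Let $H$ be any Hopf algebra with bijective antipode over a commutative ring
$k$, and $A$ a right $H$-comodule algebra with a total integral. If
\[
\can:A\ot_TA\to A\ot H,\qquad a\ot_Tb\mapsto ab^{[0]}\ot b^{[1]}
\]
is surjective, then it is bijective and $-\ot_TA:\Mm_T\to\Mm_A^H$ is an
equivalence.
\end{corollary}

\begin{proof}
The inverse of $\psi$ is $a\ot h\mapsto hS^{-1}(a^{[1]})\ot a^{[0]}$. Doi's
map
\[
\pi_M(m\ot h)=m^{[0]}\phi(S(m^{[1]})h)
\]
is a natural retraction of the coaction. It is colinear, since
\[
\rho(\pi_M(m\ot h))
=m^{[0]}\phi(S(m^{[3]})h^{(1)})\ot m^{[1]}S(m^{[2]})h^{(2)}
=\pi_M(m\ot h^{(1)})\ot h^{(2)} .
\]
Apply Theorem \ref{thm:entw} with $e=1$.
\end{proof}

Hopf algebras with non-bijective antipode exist \cite{Tak}. Over a field, the
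corollary fails for each of them.

\begin{theorem}\label{thm:antipode}
For a Hopf algebra $H$ over a field, the following statements are equivalent.
\begin{enumerate}[(i)]
\item The antipode of $H$ is bijective;
\item for every right $H$-comodule algebra $A$ with a total integral and a
surjective canonical map, $-\ot_TA:\Mm_T\to\Mm_A^H$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:Schneider} gives (i)$\Rightarrow$(ii). Assume that $S$ is
not bijective. Tensor products of right $H$-comodules carry the diagonal
coaction.

\ul{Step 1}. \emph{There is a finite dimensional comodule $U\neq0$ such that
$(X\ot U)^\co=0$ for all comodules $X$.} (This is related to Chirv\u asitu's
observation \cite{Chi} that $S$ is both an epimorphism and a monomorphism of
Hopf algebras.)

Consider the left exact functor $I(X)=(H\ot X)^\co$. Let $H_S$ be $H$ with
the coaction $h\mapsto h^{(2)}\ot S(h^{(1)})$, so that $S:H_S\to H$ is
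colinear. Let $H_{\rm tr}$ be $H$ with the trivial coaction. There are
comodule isomorphisms
\begin{align*}
H\ot H_{\rm tr}&\to H\ot H_S,&g\ot h&\mapsto gh^{(1)}\ot h^{(2)},\\
H_{\rm tr}\ot H&\to H\ot H,&h\ot g&\mapsto h^{(1)}\ot S(h^{(2)})g .
\end{align*}
The first shows that $H\ot H_S$ is an injective comodule and that
$h\mapsto h^{(1)}\ot h^{(2)}$ is a bijection $H\to I(H_S)$. The second shows
that $h\mapsto h^{(1)}\ot S(h^{(2)})$ is a bijection $H\to I(H)$. Hence
$I(S)$ is bijective, and $I(\Ker S)=0$. If $S$ is injective, then $H\ot S$ is
a split monomorphism of comodules, and so $I(\Coker S)=0$. In either case
some non-zero comodule is annihilated by $I$. Let $U$ be a non-zero finite
dimensional subcomodule of it. Every comodule $X$ embeds in a direct sum of
copies of $H$, so $(X\ot U)^\co=0$.

\ul{Step 2}. \emph{Construction of a comodule $M$.} Let $\kappa\geq\dim H$ be
an infinite cardinal. Every comodule of dimension at most $\kappa$ embeds in
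the injective comodule $H^{(\kappa)}$. Let $M$ be the injective hull of
$H^{(\kappa)}\ot U$. Then $M\neq0$ and $\dim M\leq\kappa$. The subcomodule
$M^\co$ meets $H^{(\kappa)}\ot U$ trivially by Step 1, so $M^\co=0$.
Moreover, $X\ot U$ embeds in $M$ whenever $\dim X\leq\kappa$.

For a finite dimensional comodule $V$, let $V^*$ be the dual comodule for
which the evaluation $V^*\ot V\to k$ is colinear. Its definition uses only
$S$. For each finite dimensional subcomodule $V\subseteq H$ put
$V'=V^*\ot U^*\ot U$. The two evaluations give a colinear pairing
$\langle-,-\rangle:V'\ot V\to k$. Choose a colinear embedding
$g_V:M\ot V'\to M$. As $M$ is an injective comodule and $g_V\ot V$ is an
injective map, there is a colinear $f_V:M\ot V\to M$ such that
\begin{equation}\label{eq:relation}
f_V(g_V(m\ot w)\ot v)=\langle w,v\rangle m
\qquad\text{for }m\in M,\ w\in V',\ v\in V .
\end{equation}
Likewise there is a colinear $\sigma:M\ot H\to M$ with $\sigma(m\ot1_H)=m$.

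\ul{Step 3}. \emph{Construction of $A$.} Form the external direct sum
$Y=H\oplus\bigoplus_V(V'\oplus V)$. The maps $\sigma$, $g_V$ and $f_V$
combine to a colinear map $M\ot Y\to M$. It makes $M$ a relative Hopf module
over the tensor algebra of $Y$. Let $A$ be the quotient of this algebra by
the ideal generated by $1_H-1$, with $1_H$ in the summand $H$, and by all
$wv-\langle w,v\rangle1$, with $w$ and $v$ in the summands $V'$ and $V$.
These elements span a subcomodule, so $A$ is a comodule algebra. They
annihilate $M$ by \eqref{eq:relation} and the choice of $\sigma$, so
$M\in\Mm_A^H$.

The summand $H$ of $Y$ provides a total integral $H\to A$. Given $V$, choose
$w\in V'$ with $\langle w,-\rangle=\varepsilon|_V$, which is possible because
$U\neq0$. For $v\in V$ we have
\[
\can(w\ot_Tv)=\langle w,v^{(1)}\rangle1\ot v^{(2)}=1\ot v .
\]
Since $H$ is the union of the subcomodules $V$ and $\can$ is left $A$-linear,
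$\can$ is surjective. But the right adjoint $(-)^\co$ of $-\ot_TA$
annihilates the non-zero object $M$. Hence (ii) fails.
\end{proof}

\end{document}
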